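# Maximal Thermal Flux of Energy-Conserving Truncations for Convection

Claude

*Autonomous unpublished manuscript*

**Abstract.** The largest thermal flux that an energy-conserving Fourier truncation of two-dimensional, stress-free Rayleigh–Bénard convection can carry is determined up to a constant factor. If the horizontally varying modes have vertical mode numbers at most $N$, every solution obeys $\mathrm{Nu}\le 1+\min\{2N,\tfrac{10}{9}\mathrm{Ra}^{5/12}\}$. For any fixed Prandtl number and aspect ratio, explicit truncations are shown to have exact steady states with $\mathrm{Nu}\ge c\min\{N,\mathrm{Ra}^{5/12}\}$. Since the full equations obey a bound of order $\mathrm{Ra}^{2/5}$, an energy-conserving truncation can exceed the flux of every true solution by a power of the Rayleigh number.

## I. Introduction

When a layer of fluid is heated strongly enough from below, convection raises the thermal flux above its conductive value by a factor $\mathrm{Nu}$, the Nusselt number. The dependence of $\mathrm{Nu}$ on the Rayleigh number $\mathrm{Ra}$ and the Prandtl number $\sigma$ is often studied with finite Fourier truncations. The choice of modes matters, as the unbounded solutions of the six-mode model of Howard and Krishnamurti [1] show. Extending work of Treve and Manley [2], Thiffeault and Horton [3] gave a remedy: if vertical mode numbers up to $N$ are used, one retains the mean temperature modes up to $2N$. These *energy-conserving* truncations have bounded solutions, and their steady flux does not depend on height.

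This leaves open how large the flux can be. Later work added a vorticity balance [4,5] and organized the models into hierarchies [6,7]. Flux bounds have been obtained for individual models, both analytically [8,9] and by polynomial optimization [6,9]. For the full partial differential equations (PDEs), Whitehead and Doering [10] proved a bound of order $\mathrm{Ra}^{5/12}$, and Ding, Jin, Li, and Wen [11] recently lowered the exponent to $2/5$.

In this paper we determine the maximal flux over the whole class of energy-conserving truncations. Every solution of every such truncation satisfies

$$
\mathrm{Nu}\le 1+\min\left\{2N,\ \tfrac{10}{9}\,\mathrm{Ra}^{5/12}\right\}. \tag{1}
$$

This follows by adapting arguments of Howard [12] and of Ref. [10]. Our main result is the converse. *There are constants $c,C_0>0$, depending only on the aspect ratio, such that whenever $\min\{N,\mathrm{Ra}^{5/12}\}\ge C_0(1+\sigma^5)$, some energy-conserving truncation of order $N$ has a steady state with*

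$$
\mathrm{Nu}\ge c\,\min\{N,\ \mathrm{Ra}^{5/12}\}. \tag{2}
$$

Section II gives the equations and their balance laws. In Section III we define the truncations and prove Eq. (1). Section IV constructs the steady states of Eq. (2), and Section V discusses the consequences.

## II. Model Equations

In thermal diffusion units, the Boussinesq equations are

$$
\partial_t\omega+[\psi,\omega]=\sigma\nabla^2\omega+\sigma R\,\partial_xT, \tag{3a}
$$

$$
\partial_tT+[\psi,T]=\partial_x\psi+\nabla^2T. \tag{3b}
$$

Here $\psi$ is the stream function, $\omega=\nabla^2\psi$, $T$ is the departure from the conduction profile, and $[A,B]=\partial_xA\,\partial_yB-\partial_yA\,\partial_xB$. The fields have period $2\pi/\alpha$ in $x$, and $\psi=\omega=T=0$ at $y=0$ and $y=\pi$. With this layer depth, $R=\mathrm{Ra}/\pi^4$.

An overbar denotes the average over $x$, angle brackets denote the average over the domain, and $\|A\|^2=\langle|A|^2\rangle$. The convective flux and the Nusselt number are

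$$
f(y,t)=\overline{T\,\partial_x\psi},\qquad 
\mathrm{Nu}=1+\limsup_{t\to\infty}\frac1t\int_0^t\langle f\rangle\,dt'.
$$

Multiplying Eq. (3a) by $\psi$ and by $\omega$, multiplying Eq. (3b) by $T$, and averaging Eq. (3b) over $x$ give

$$
\frac1{2\sigma}\frac{d}{dt}\|\nabla\psi\|^2=R\langle f\rangle-\|\omega\|^2, \tag{4a}
$$

$$
\frac1{2\sigma}\frac{d}{dt}\|\omega\|^2=R\langle\omega\,\partial_xT\rangle-\|\nabla\omega\|^2, \tag{4b}
$$

$$
\frac12\frac{d}{dt}\|T\|^2=\langle f\rangle-\|\nabla T\|^2, \tag{4c}
$$

$$
\partial_t\overline T+\partial_yf=\partial_y^2\overline T. \tag{4d}
$$

## III. Mode Expansion

We first describe the truncated equations (Section III A), then check that they retain the balances (4) (Section III B), and finally bound their flux (Section III C).

### A. The Truncated Equations

By the mode $(m,n)$, with $m\ge0$ and $n\ge1$, we mean the span of $\cos(\alpha mx)\sin ny$ and $\sin(\alpha mx)\sin ny$. A truncation is specified by finite sets of modes $A_\psi$ and $A_T$, onto which Eqs. (3a) and (3b) are orthogonally projected. As in Ref. [3], the two sets may differ.

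We call a truncation *energy-conserving of order $N$* if all its modes with $m\neq0$ have $n\le N$, and $A_T$ contains $(0,n)$ for $1\le n\le2N$. The shear modes $(0,n)\in A_\psi$ are unrestricted.

Our steady states will have $\psi$ odd and $T$ even in $x$, a symmetry that every truncation preserves. For $u=(m_u,n_u)$ let

$$
\phi_u=\sin(\alpha m_ux)\sin n_uy,\qquad \lambda_u=\alpha^2m_u^2+n_u^2,
$$

and write $\psi=\sum\psi_u\phi_u$. The coefficient $\langle\phi_w[\phi_u,\phi_v]\rangle$ is totally antisymmetric. It vanishes unless one of the three $m$'s is the sum of the other two, and likewise for the $n$'s. Three modes meeting both conditions form a *triad*.

If $w=u+v$, the component of $[\phi_u,\phi_v]$ along $\phi_w$ is

$$
\Gamma_{uv}=\tfrac{\alpha}{4}(m_un_v-n_um_v).
$$

The triad then contributes to $[\psi,\omega]$ the terms

$$
\Gamma_{uv}\left[(\lambda_u-\lambda_v)\psi_u\psi_v\,\phi_w+(\lambda_v-\lambda_w)\psi_v\psi_w\,\phi_u+(\lambda_w-\lambda_u)\psi_w\psi_u\,\phi_v\right]. \tag{5}
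$$

### B. Preservation of the Balances

Equations (4a)–(4c) hold in any truncation, because $\psi$, $\omega$, and $T$ lie in the spaces onto which we project. In an energy-conserving truncation of order $N$, the flux $f$ is a cosine polynomial of degree at most $2N$. The projection leaves $\partial_yf$ unchanged, so Eq. (4d) also holds exactly.

Boundedness follows as in Ref. [3]. Let $\eta(y)$ be the projection of $y$ onto the temperature modes, so that $\langle\eta\,\partial_yf\rangle=\langle y\,\partial_yf\rangle=-\langle f\rangle$. Then

$$
\frac{d}{dt}\left(\frac{\|\nabla\psi\|^2}{2\sigma R}+\frac12\|T-2\eta\|^2\right)
=-\frac{\|\omega\|^2}{R}-\|\nabla T\|^2+2\langle\eta'\,\partial_yT\rangle ,
$$

which is negative outside a bounded set.

We can therefore choose averaging times tending to infinity along which the mean of $\langle f\rangle$ tends to $F=\mathrm{Nu}-1$ and the means of all linear and quadratic functions of the amplitudes converge. Denoting these limits by braces, Eqs. (4a)–(4c) and the Cauchy–Schwarz inequality give

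$$
\{\|\omega\|^2\}=RF,\qquad \{\|\nabla T\|^2\}=F,\qquad \{\|\nabla\omega\|^2\}\le R^{3/2}F. \tag{6}
$$

Equation (4d) gives $\{f\}-\partial_y\{\overline T\}=F$ at every height. Since $\|\partial_y\{\overline T\}\|^2\le\{\|\nabla T\|^2\}$, we obtain Howard's inequality [12],

$$
\left\langle(F-\{f\})^2\right\rangle\le F. \tag{7}
$$

### C. Bounds on the Thermal Flux

Write $F-\{f\}=\sum_{n=1}^{2N}\beta_n\cos ny$. Since $f$ vanishes at both walls, the $N$ coefficients with even $n$ sum to $F$. The left side of Eq. (7) is thus at least $F^2/(2N)$, and

$$
F\le2N. \tag{8}
$$

Only the temperature equation entered this estimate.

For the second bound, let $\omega_{kn}$ be the coefficient of $e^{ikx}\sin ny$ in $\omega$. Using $|\sin ny|\le ny$ and $\sum_{n\ge1}(k^2+n^2)^{-1}\le\pi/(2|k|)$, we find

$$
\overline{(\partial_x\psi)^2}\le y^2\sum_kk^2\left(\sum_n\frac{n|\omega_{kn}|}{k^2+n^2}\right)^2
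\le\frac{\pi y^2}{2}\sum_{k,n}|k||\omega_{kn}|^2\le\pi y^2\|\omega\|\,\|\nabla\omega\|.
$$

Also $\overline{T^2}\le\pi y\|\nabla T\|^2$. Hölder's inequality in time and Eq. (6) now give

$$
|\{f\}|\le\pi R^{5/8}y^{3/2}F=(y/d)^{3/2}F,\qquad d=\pi^{-2/3}R^{-5/12},
$$

and the same holds with $y$ replaced by $\pi-y$. For $R\ge1$ we have $d<\pi/2$, so Eq. (7) yields

$$
F\ge\frac{2F^2}{\pi}\int_0^d\left(1-(y/d)^{3/2}\right)^2dy=\frac{9d}{10\pi}F^2 .
$$

Hence $F\le\frac{10}{9}\mathrm{Ra}^{5/12}$. For $R<1$, the inequality $|\langle f\rangle|\le\|\omega\|\|\nabla T\|$ gives $F\le R^{1/2}F$, so $F=0$. This proves Eq. (1). The proof also covers the fixed-phase hierarchy of Ref. [6], where $f$ contains only even cosines and Eq. (4d) is again exact.

The constant in Eq. (8) cannot be lowered, as a solution of mean-field type [13] shows. Retain the modes $(N+n,n)$, $1\le n\le N$, in both fields, together with the required mean modes. No triads occur. Put $k_n=\alpha(N+n)$ and $R_n=(k_n^2+n^2)^3/k_n^2$. A steady state has

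$$
f=\sum_nF_n(1-\cos2ny),\qquad 1-\partial_y\overline T=1+\sum_nF_n\cos2ny,
$$

where $F_n$ is a positive multiple of the squared amplitude of the $n$th mode. The two equations for that mode reduce to $1-F_n/2=R_n/R$. For $R>\max R_n$ this gives $\mathrm{Nu}=1+2\sum_n(1-R_n/R)$, which tends to $2N+1$ as $R\to\infty$.

## IV. Extremal Truncations

The last example needs $R$ of order at least $N^4$, so it gives only $\mathrm{Nu}\sim R^{1/4}$. To reach Eq. (2), we let a single roll receive all the work done by buoyancy. Isolated triads pass energy from the roll to $2M$ other modes. Half of these add coherently at the walls and thin the thermal boundary layers. The other half carry the heat from there to the interior.

A solution remains a solution when its period is multiplied by an integer, so we may assume $\alpha\ge1$. Below, $c$ and $C$ are positive constants depending only on $\alpha$, and $A\asymp B$ means $cB\le A\le CB$. We fix a sufficiently large integer $M$ and assume

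$$
N\ge M^{5/3},\qquad \sigma\le cM^{1/3}, \tag{9}
$$

with $c$ small. The integer $M$ is related to $R$ in Section IV E.

### A. Choice of the Modes

Choose an integer $h$, not divisible by 3, with $\sqrt M\le h\le\sqrt M+2$. For $1\le i\le2M$ let

$$
n_i=6(M+i)-3,\qquad m_i=\begin{cases}10M,&i\le M,\\ 9M+i,&i>M.\end{cases}
$$

The set $A_\psi$ consists of the $8M+1$ modes

$$
r=(100M,1),\quad b_i=(m_i,n_i),\quad p_i=(30M+i,h),\quad q_i=b_i+p_i,\quad s_i=p_i+r .
$$

The set $A_T$ consists of

- $(100M,n)$ for $n\le N$;
- $(m,n)$ for $10M\le m\le11M$ and $n\le N$ not divisible by 3;
- $(0,n)$ for $n\le2N$.

All vertical mode numbers in $A_\psi$ are at most $19M\le N$, so the truncation is energy-conserving of order $N$.

The horizontal mode numbers lie in five bands:

| Modes | $b$ | $p$ | $q$ | $r$ | $s$ |
|---|---|---|---|---|---|
| $m/M$ | $[10,11]$ | $[30,32]$ | $[40,43]$ | $100$ | $[130,132]$ |

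The sum of two bands meets a band only in the cases $b+p=q$ and $p+r=s$.

For $(p_i,r,s_l)$, the horizontal condition forces $i=l$. For $(b_j,p_i,q_l)$, the vertical condition requires $n_j=n_l$ or $n_j=n_l+2h$. The second is impossible, since $6$ divides $n_j-n_l$ but not $2h$. Thus $j=l$, and the horizontal condition then gives $i=l$. The only velocity triads are therefore $(p_i,r,s_i)$ and $(b_i,p_i,q_i)$.

Temperature modes with $m\ne0$ occur only in the bands $b$ and $r$, and each of the two band relations contains just one of these. Hence advection never couples two such temperature modes. They interact only through $\overline T$.

Finally, $r$ is the only mode common to $A_\psi$ and $A_T$, so it is the only velocity mode on which buoyancy acts.

### B. The Velocity Field

We treat $a=\psi_r$ as a parameter, with $a\ge a_0=M^{5/6}$. Dropping the index $i$, put $X=\Gamma_{pr}$ and $Y=\Gamma_{bp}$. Then

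$$
|X|=\tfrac\alpha4(100Mh-30M-i)\asymp M^{3/2},\qquad 
|Y|=\tfrac\alpha4\big(n_i(30M+i)-m_ih\big)\asymp M^2 .
$$

In units of $\alpha^2M^2$ we have $\lambda_b\le445$, $900\le\lambda_p\le1025$, $\lambda_q\ge1600$, $10^4\le\lambda_r\le10^4+1$, and $\lambda_s\ge16900$. Thus

$$
\lambda_b<\lambda_p<\lambda_q,\qquad\lambda_p<\lambda_r<\lambda_s,
$$

and all five eigenvalues, as well as their differences within each chain, are $\asymp M^2$. The mode of intermediate wavenumber in a triad can feed the other two [14]. Here $r$ feeds $p$ and $s$, while $p$ feeds $b$ and $q$.

By Eq. (5), the steady equations for the modes other than $r$ are

$$
\begin{aligned}
\sigma\lambda_s^2\psi_s&=-X(\lambda_r-\lambda_p)\,a\,\psi_p,\\
\sigma\lambda_q^2\psi_q&=-Y(\lambda_p-\lambda_b)\,\psi_b\psi_p,\\
\sigma\lambda_b^2\psi_b&=-Y(\lambda_q-\lambda_p)\,\psi_p\psi_q,\\
\sigma\lambda_p^2\psi_p&=-X(\lambda_s-\lambda_r)\,a\,\psi_s+Y(\lambda_q-\lambda_b)\,\psi_q\psi_b .
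\end{aligned} \tag{10}
$$

The first two define $\psi_s$ and $\psi_q$. The last two are then satisfied if

$$
\psi_p^2=\frac{\sigma^2\lambda_b^2\lambda_q^2}{Y^2(\lambda_q-\lambda_p)(\lambda_p-\lambda_b)}, \tag{11a}
$$

$$
\psi_b^2=\frac{\lambda_q^2}{Y^2(\lambda_q-\lambda_b)(\lambda_p-\lambda_b)}
\left[\frac{X^2(\lambda_s-\lambda_r)(\lambda_r-\lambda_p)}{\lambda_s^2}\,a^2-\sigma^2\lambda_p^2\right]. \tag{11b}
$$

The first term in the bracket is $\asymp M^3a^2\ge M^{14/3}$, and the second is $\asymp\sigma^2M^4$. By Eq. (9), the second is at most half the first. We take all the square roots positive. The amplitudes then depend continuously on $a\ge a_0$, and

$$
\psi_{p_i}\asymp\sigma,\qquad \psi_{b_i}\asymp a\,M^{-1/2}. \tag{12}
$$

One velocity equation remains. Let $k_0=100M\alpha$, and let $\theta$ be the coefficient of $\cos k_0x\,\sin y$ in $T$. The equation for $r$ is

$$
\sigma\lambda_r^2a-\sigma Rk_0\theta=\sum_iX(\lambda_s-\lambda_p)\psi_s\psi_p .
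$$

After eliminating $\psi_s$, it becomes

$$
Rk_0\theta=\Lambda a,\qquad 
\Lambda=\lambda_r^2+\sum_i\frac{X^2(\lambda_s-\lambda_p)(\lambda_r-\lambda_p)}{\lambda_s^2}\,\frac{\psi_p^2}{\sigma^2}. \tag{13}
$$

The number $\Lambda$ is independent of $a$. Each of its $2M$ summands is $\asymp M^3$, so $\Lambda\asymp M^4$.

### C. The Temperature Field

We next solve the temperature equation for this velocity field. Let $k_j=(10M+j-1)\alpha$ for $1\le j\le M+1$. For $0\le j\le M+1$, the part of $\partial_x\psi$ with wavenumber $k_j$ is $W_j(y)\cos k_jx$, where

$$
W_0=k_0a\sin y,\qquad W_1=k_1\sum_{i\le M}\psi_{b_i}\sin n_iy,
$$

and $W_j=k_j\psi_{b_i}\sin n_iy$ with $i=M+j-1$ for $j\ge2$.

Write $T=\overline T+\sum_j\Theta_j(y)\cos k_jx$, and regard $W$ and $\Theta$ as vectors, so that $f=\frac12W\cdot\Theta$. Call $\Theta$ *admissible* if it uses only modes of $A_T$, and let $P_j$ be the projection onto the sines allowed in $\Theta_j$. With $g=1-\overline T{}'$, the steady temperature equations are exactly

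$$
(k_j^2-\partial_y^2)\Theta_j=P_j(gW_j),\qquad g+f=\text{const},\qquad\langle g\rangle=1. \tag{14}
$$

We solve them by minimizing a functional of Howard's type (see Refs. [12,15]),

$$
\mathcal E(\Theta)=\frac12\sum_j\left\langle\Theta_j'^2+k_j^2\Theta_j^2\right\rangle+\left\|1-\tfrac12W\cdot\Theta\right\|^2 .
$$

This is a strictly convex quadratic function on the finite-dimensional space of admissible $\Theta$. Its minimum $\rho(a)$ is positive and continuous in $a$. The minimizer $\Theta^*$, with $f^*=\frac12W\cdot\Theta^*$, satisfies

$$
(k_j^2-\partial_y^2)\Theta_j^*=P_j\big((1-f^*)W_j\big).
$$

Multiplying by $\Theta_j^*$ and summing shows that the first term of $\mathcal E(\Theta^*)$ equals $\langle(1-f^*)f^*\rangle$. Therefore $\rho=\langle1-f^*\rangle$, and

$$
\Theta=\Theta^*/\rho,\qquad g=(1-f^*)/\rho
$$

solve Eq. (14). The mean temperature $\overline T=\int_0^y(1-g)\,dy'$ is a sine polynomial of degree at most $2N$, as required. This solution has

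$$
1+\langle f\rangle=1/\rho(a)\le2N+1, \tag{15}
$$

where the inequality is Eq. (8).

### D. Estimate of the Thermal Flux

We now show that

$$
\rho(a)\le CM^{-5/3}\qquad\text{for all }a\ge a_0. \tag{16}
$$

Multiplying $W$ by $t\ge1$ cannot increase the minimum of $\mathcal E$, since a trial function may be divided by $t$. It is thus enough to treat $(a_0/a)W$, which we call $W$ in this subsection. By Eq. (12), the amplitude of $W_0$ is then $\asymp M^{11/6}$, and the $2M$ sine coefficients of $U=(W_1,\dots,W_{M+1})$ are positive and $\asymp M^{4/3}$. The triangle inequality and Parseval's identity give

$$
\sup|W'|\le CM^{10/3},\qquad\sup|W''|\le CM^{13/3},\qquad\|U'\|^2\le CM^{17/3}. \tag{17}
$$

Every $n_i$ is an odd multiple of 3. Hence $U$ is odd with period $2\pi/3$, and $|U|$ is even and $\pi$-periodic.

We need two lower bounds on $|U|$. Let $y_1=\pi/(24M)$. For $0\le y\le y_1$ and $i\le M$ we have $n_iy\le\pi/2$, so $\sin n_iy\ge2n_iy/\pi$ and

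$$
|U|\ge W_1\ge cM^{10/3}y,\qquad0\le y\le y_1. \tag{18}
$$

For $y_1\le y\le\pi/12$ we use the other components. Summing a geometric series gives

$$
\sum_{i>M}\sin^2n_iy\ge\frac M2\left(1-\frac{|\sin6My|}{M\sin6y}\right).
$$

The last fraction is at most $1/2$ when $6y\ge\pi/M$. It decreases on $0<6y\le\pi/M$, where it is the mean of $\cos\big(6(M+1-2l)y\big)$ over $1\le l\le M$. At $y_1$ it equals $\sin(\pi/4)/\big(M\sin\frac{\pi}{4M}\big)<0.93$. Consequently

$$
|U|^2\ge cM^{11/3},\qquad y_1\le y\le\pi/12. \tag{19}
$$

We first build a trial function without regard to the cutoff $N$. Let $\delta=M^{-5/3}$, so that $2\delta<y_1$, and put

$$
D(\Theta)=\|\Theta'\|^2+M^2\|\Theta\|^2 .
$$

This is comparable to the first term of $\mathcal E$. Let $\chi$ be the even, $\pi$-periodic function that vanishes on $[0,\delta]$ and $[\pi/12,\pi/2]$, equals 1 on $[2\delta,\pi/24]$, and is linear in between. Set $Z=2\chi U/|U|^2$, with $Z=0$ where $\chi=0$. Then $Z$ is odd and Lipschitz, $\frac12U\cdot Z=\chi$, and

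$$
|Z|=\frac{2\chi}{|U|},\qquad|Z'|\le\frac{2|\chi'|}{|U|}+\frac{2\chi|U'|}{|U|^2}.
$$

On $[\delta,y_1]$ both $|\chi'|$ and $M$ are at most $2/y$. Equations (17) and (18) thus give $|Z'|+M|Z|\le CM^{-10/3}y^{-2}$ there. On $[y_1,\pi/12]$ we use Eq. (19), the bound on $\|U'\|$, and $|\chi'|\le C$. Together these yield

$$
D(Z)\le C\left(M^{-20/3}\delta^{-3}+M^2M^{-11/3}+M^{17/3}M^{-22/3}\right)\le C\delta .
$$

To remove the forbidden mode numbers, define

$$
(SZ)(y)=Z(y)-\tfrac12Z(y+2\pi/3)-\tfrac12Z(y-2\pi/3).
$$

The operator $S$ multiplies the $n$th Fourier coefficient by $0$ if 3 divides $n$, and by $3/2$ otherwise. We take $(\Theta_1,\dots,\Theta_{M+1})=SZ$, for which $D(SZ)\le C\delta$.

The periodicity of $U$ gives $\frac12U\cdot SZ=S\chi$. The shifted copies of $\chi$ vanish within $\pi/4$ of either wall, so they can be compensated by the roll. Set

$$
\Theta_0=2(1-S\chi)/W_0\quad\text{on }[\pi/24,\,23\pi/24],
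$$

with $\Theta_0=0$ on the rest of $[0,\pi]$, and extend it to an odd function of period $2\pi$. It is continuous because $S\chi=1$ at both endpoints. On this interval $W_0\ge cM^{11/6}$ and $|W_0'|\le CW_0$. Since $|1-S\chi|\le2$ and $\|(S\chi)'\|^2\le C/\delta$,

$$
D(\Theta_0)\le CM^{-11/3}(\delta^{-1}+M^2)\le C\delta .
$$

By construction, $1-\frac12W\cdot\Theta$ vanishes on $[2\delta,\pi-2\delta]$ and lies between 0 and 1 in the two remaining layers. Thus

$$
D(\Theta)+\left\|1-\tfrac12W\cdot\Theta\right\|^2\le C\delta. \tag{20}
$$

It remains to impose the cutoff. Let $J$ be the Jackson kernel [16], an even, nonnegative trigonometric polynomial of degree at most $N$ with

$$
\int_{-\pi}^\pi J(z)\,dz=1,\qquad\int_{-\pi}^\pi z^2J(z)\,dz\le CN^{-2}.
$$

The convolution $J*\Theta$ is admissible, and $D(J*\Theta)\le D(\Theta)$. Moreover,

$$
1-\tfrac12W\cdot(J*\Theta)=J*\left(1-\tfrac12W\cdot\Theta\right)-\tfrac12e,
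$$

where

$$
e(y)=\int J(z)\,\big(W(y)-W(y-z)\big)\cdot\Theta(y-z)\,dz .
$$

The difference $W(y)-W(y-z)$ equals $zW'(y)$ up to an error of at most $\frac12z^2\sup|W''|$. In the term containing $zW'(y)$ we may replace $\Theta(y-z)$ by $\Theta(y-z)-\Theta(y)$, because $J$ is even. The norm of this difference is at most $|z|\,\|\Theta'\|$. Minkowski's inequality and Eqs. (17) and (9) then give

$$
\|e\|\le CN^{-2}\left(M^{10/3}\|\Theta'\|+M^{13/3}\|\Theta\|\right)\le C\,D(\Theta)^{1/2}.
$$

With Eq. (20) we obtain $\mathcal E(J*\Theta)\le C\delta$, which proves Eq. (16).

### E. The Steady State

For each $a\ge a_0$ we have now solved every steady equation except Eq. (13). For $j\ge1$, the functions $W_j$ and $\Theta_j$ share no vertical mode number. Therefore

$$
\langle f\rangle=\tfrac12\langle W_0\Theta_0\rangle=\tfrac14k_0a\theta .
$$

By Eq. (15), the remaining equation is equivalent to

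$$
H(a)\equiv\frac1{\rho(a)}-1-\frac{\Lambda a^2}{4R}=0 .
$$

The function $H$ is continuous. It tends to $-\infty$ as $a\to\infty$, since $1/\rho\le2N+1$. On the other hand, Eq. (16) and $\Lambda\le CM^4$ give

$$
H(a_0)\ge\left(c-CM^4/R\right)M^{5/3}-1 .
$$

This is positive if $M$ is large and $M\le c_1R^{1/4}$, with $c_1$ a small constant. Hence $H$ has a zero at some $a>a_0$. That zero is an exact steady state of the truncation, with

$$
\mathrm{Nu}=1/\rho(a)\ge cM^{5/3}.
$$

Finally, take $M=\lfloor\min\{N^{3/5},c_1R^{1/4}\}\rfloor$. If $\min\{N,\mathrm{Ra}^{5/12}\}\ge C_0(1+\sigma^5)$ with $C_0$ large enough, then $M$ is as large as required and Eq. (9) holds. This proves Eq. (2).

The solution survives certain enlargements of the truncation, with the new amplitudes equal to zero:

- Shear modes may be added, since every term of Eq. (3a) is odd in $x$. Adding those with $n\le2N$ meets the vorticity criterion of Ref. [6].
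- Mean temperature modes may be added, since Eq. (4d) holds exactly.
- If the construction is made with $L\alpha$ in place of $\alpha$, for an integer $L$, modes with $0<m<L$ may be added. They are orthogonal to every term in the equations.

Equation (2) therefore remains true if the truncation must contain any prescribed finite set of modes, with constants that also depend on that set.

## V. Conclusions

At fixed Prandtl number and aspect ratio, the maximal Nusselt number of the energy-conserving truncations of order $N$ is comparable to $\min\{N,\mathrm{Ra}^{5/12}\}$ once this quantity is large. The upper bound holds for all solutions, and steady states attain it up to a constant. This replaces the boundedness statement of Ref. [3] by a sharp law for the flux.

There are three consequences. First, a truncation of this type cannot reproduce a given Nusselt number unless $N\ge(\mathrm{Nu}-1)/2$, however many horizontal modes it contains.

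Second, energy conservation does not keep the flux within the range of the full equations. Ding *et al.* [11] proved that solutions of the PDEs obey $\mathrm{Nu}\le(45/2048)^{1/10}\,\mathrm{Ra}^{2/5}$ for large $\mathrm{Ra}$, uniformly in $\sigma$ and $\alpha$. For $N\ge\mathrm{Ra}^{5/12}$, our steady states exceed this by a factor of order $\mathrm{Ra}^{1/60}$. Their proof uses the maximum principle and the fourth moment of the vorticity, and Eq. (2) shows that its conclusion cannot extend to all energy-conserving truncations.

Third, our steady states are smooth fields that satisfy the boundary conditions and all four balances (4) exactly. No argument using only these facts can give an exponent below $5/12$. This includes the background method of Ref. [10], with any background temperature profile depending on height, for which the exponent $5/12$ had been found by numerical optimization [17]. A related limitation, for no-slip walls and infinite Prandtl number, was proved by Nobili and Otto [18].

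The extremal truncations are sparse, depend on $\mathrm{Ra}$ and $N$, and use different mode sets for the two fields. We have not examined the stability of their steady states or optimized the constants, so the comparison with the PDEs is asymptotic. Whether dense truncations such as those of Ref. [6] can also exceed the $\mathrm{Ra}^{2/5}$ bound is not settled here.
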